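\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\Scs}{\operatorname{Sc}^{\rtimes\downarrow}}
\newcommand{\Scp}{\operatorname{Sc}^{\downarrow}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Lip}{Lip}

\title{Lipschitz spheres from stabilized scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gromov assigned to a homology class the largest torus-stabilized scalar curvature of a manifold representing it by a $1$-Lipschitz map, and raised the problem of its geometric meaning for two-spheres. We determine this invariant, up to a universal factor, for every class of degree two. It is $L^{-2}$, where $L$ is the least Lipschitz constant with which round unit spheres represent the class. The proof shows that a metric on $S^2$ with $-\gamma\Delta+R\ge\sigma\ge0$ is bi-Lipschitz to a rotationally symmetric metric with the same bound, with a constant depending only on $\gamma$. We also show that the invariant is not additive under products.
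\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A stable minimal surface in a three-manifold of positive scalar curvature need not be positively curved. It inherits only a lower bound for a Schr\"odinger operator. Such a bound controls the area and the diameter of the surface, and one would like to know how much more of the geometry it controls.

For $\gamma>0$ and a closed Riemannian manifold $(Y,g)$ with scalar curvature $R_g$, we write $-\gamma\Delta_g+R_g\ge\sigma$ if
\begin{equation}\label{eq:spectral}
 \int_Y\bigl(\gamma|d\psi|_g^2+R_g\psi^2\bigr)\,dV_g\ge\sigma\int_Y\psi^2\,dV_g
 \qquad\text{for all }\psi\in C^\infty(Y).
\end{equation}
The largest such $\sigma$ for $\gamma=4$ is the torus-stabilized scalar curvature of $Y$ \cite[Section 1.B]{Gromov}.

Let $X$ be a closed Riemannian manifold and let $h\in H_m(X;\Z)$. Following \cite[Section 2]{Gromov}, let $\Scs(h)$ be the supremum of all $\sigma$ for which $h=f_*[Y]$, where $Y$ is a closed oriented Riemannian $m$-manifold with $-4\Delta+R\ge\sigma$ and $f:Y\to X$ is $1$-Lipschitz. The manifold $Y$ may be disconnected. We define $\Scp(h)$ in the same way with the pointwise condition $R\ge\sigma$.

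For $m=2$, define the \emph{spherical Lipschitz size} of $h$ by
\[
 \cL(h)=\inf\Bigl\{\max_i\Lip(f_i):\ f_1,\dots,f_N:\mathbb S^2\to X,\ \ h=\sum_i(f_i)_*[\mathbb S^2]\Bigr\}.
\]
Here $\mathbb S^2$ is the round unit sphere, and $\cL(h)=\infty$ if there are no such maps. This definition does not involve curvature. Our main theorem says that it determines both invariants up to a universal factor.

\begin{theorem}\label{thm:main}
There is a universal constant $C_0$ such that, for every closed Riemannian manifold $X$ and every nonzero $h\in H_2(X;\Z)$,
\begin{equation}\label{eq:main}
 \frac{2}{\cL(h)^2}\le\Scp(h)\le\Scs(h)\le\frac{C_0}{\cL(h)^2}.
\end{equation}
\end{theorem}

The last inequality comes from a description of all spheres satisfying \eqref{eq:spectral} up to bi-Lipschitz equivalence.

\begin{theorem}\label{thm:symm}
For every $\gamma>0$ there is a constant $C_\gamma$ with the following property. Let $g$ be a smooth metric on $S^2$ with $-\gamma\Delta_g+R_g\ge\sigma\ge0$.
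\begin{enumerate}
\item There is a smooth rotationally symmetric metric $\bar g$ on $S^2$ with $-\gamma\Delta_{\bar g}+R_{\bar g}\ge\sigma$ such that $(S^2,\bar g)$ and $(S^2,g)$ are $C_\gamma$-bi-Lipschitz homeomorphic.
\item There is a homeomorphism $F:\mathbb S^2\to(S^2,g)$ with $\Lip(F)\le C_\gamma\diam(S^2,g)$. If $\sigma>0$ and $\gamma<8$, then also
\[
 \Lip(F)\le\frac{C_\gamma}{\sqrt{(8-\gamma)\sigma}}.
\]
\end{enumerate}
\end{theorem}

Products of representatives give $\Scs(h_1\times h_2)\ge\Scs(h_1)+\Scs(h_2)$, and Gromov \cite{Gromov} proves additivity of his invariants in some cases. In general there is no reverse inequality, even with a multiplicative constant and even if classes may be replaced by nonzero multiples.

\begin{theorem}\label{thm:product}
For every $\varepsilon>0$ there are a closed Riemannian four-manifold $X$ and classes $h_1,h_2\in H_2(X;\Z)$ such that
\[
 \Scs(jh_1)\le\varepsilon,\qquad \Scs(jh_2)\le\varepsilon\qquad\text{for all }j\in\Z\setminus\{0\},
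\]
while $\Scp(h_1\times h_2)\ge1$ in the Riemannian product $X\times X$. The last bound is realized by a spin manifold.
\end{theorem}

\subsection{Stabilized scalar curvature and earlier results}

For a Riemannian two-sphere $X$, Gromov \cite[Section 2.A]{Gromov} computes the analogue of $\Scs[X]$ for area-decreasing maps. It equals $8\pi/\area(X)$, where the upper bound is due to Zhu \cite{Zhu}. He then poses the problem of the geometric meaning of $\Scs[X]$ itself. The only general estimates recorded there are the upper bounds $8\pi/\area(X)$ and $4\pi^2/\diam(X)^2$.

These two bounds do not determine the order of magnitude. Attach $k$ very thin fingers of length one to a round sphere, and call the result $X_k$. The area and diameter of $X_k$ are bounded independently of $k$. A map of nonzero degree must reach every fingertip, so a packing argument on $\mathbb S^2$ gives $\cL([X_k])\ge c\sqrt k$. By Theorem \ref{thm:main}, $\Scs[X_k]\le C/k$.

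Theorem \ref{thm:main} answers Gromov's problem up to a universal factor. We do not determine the best constant $C_0$, and we do not compare $\Scp$ with $\Scs$ in degrees above two.

Surfaces satisfying \eqref{eq:spectral} have been studied since the work of Fischer-Colbrie and Schoen \cite{FCS}. Diameter bounds go back to Schoen and Yau \cite{SY83} and to Gromov and Lawson \cite{GL83}. For complete surfaces they hold exactly in the range $\gamma<8$; see \cite{XuDim}. The closest earlier work is that of Xu \cite{XuSurf}. For closed surfaces, and under restrictions on $\gamma$, he proves isoperimetric inequalities, area growth and diameter bounds, and a H\"older precompactness theorem. Theorem \ref{thm:symm} gives Lipschitz control for every $\gamma$. In particular, a sphere as in that theorem is covered by $C_\gamma(\diam/r)^2$ balls of radius $r$ whenever $0<r\le\diam$.

Bonk and Lang \cite{BL} constructed bi-Lipschitz parametrizations of complete planes under bounds on the integral curvature. Their theorem does not apply directly here, because Mantoulidis and Schoen \cite{MS} showed that a spectral lower bound leaves the integral of the negative part of the curvature unbounded. Bonk, Heinonen and Saksman \cite{BHS} observed that a function of finite Dirichlet energy on the plane is, up to a bounded error, the logarithmic potential of a small signed measure, and combined this with \cite{BL}. We use their idea locally, and prove the version we need in Lemma \ref{lem:energy}. The additional difficulty on a sphere is that the total curvature is $4\pi$, whereas \cite{BL} requires the positive curvature to stay below $2\pi$.

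\subsection{Outline of the proof}

A first eigenfunction for \eqref{eq:spectral} gives a function $\phi$ of bounded Dirichlet energy for which $e^{-2\phi}g$ has nonnegative curvature. This conformal change was used by Fischer-Colbrie \cite{FC} and by Xu \cite{XuSurf}. The curvature measure $\nu$ of the new metric has mass $4\pi$, so at most two disjoint discs can each carry mass $3\pi/2$. We remove two points adapted to such discs. On the resulting flat cylinder, every disc of a fixed radius has mass at most $3\pi/2$.

Write $g=e^{2u}(dy^2+d\theta^2)$ on this cylinder, and let $\bar u$ be the average of $u$ over the circles. By Jensen's inequality, $\bar g=e^{2\bar u}(dy^2+d\theta^2)$ satisfies the same spectral bound as $g$. It is a Lipschitz image of a round sphere whose radius is comparable to the length of its meridians.

The difference $u-\bar u$ need not be bounded, so the identity map does not compare the two metrics. However, $u-\bar u$ is boundedly close to a logarithmic potential whose measure has total variation at most $7\pi/4$ on each small disc. We cut the cylinder into small squares and straighten this potential on each square by a bi-Lipschitz map. The boundary values are fixed in advance, so these maps fit together.

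\subsection*{Organization of the paper}

Section \ref{sec:cylinder} chooses the cylinder, and Section \ref{sec:average} studies the averaged metric. Section \ref{sec:potential} represents $u-\bar u$ by a potential, and Section \ref{sec:straight} constructs the bi-Lipschitz map. Theorems \ref{thm:symm} and \ref{thm:main} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:product} in Section \ref{sec:product}.

The letters $c,C$ denote positive universal constants, and $C_\gamma$ denotes a constant depending only on $\gamma$. Their values may change from line to line.

\section{The conformal cylinder}\label{sec:cylinder}

Fix $\gamma>0$ and $\sigma\ge0$. Let $(Y,g)$ be a closed connected oriented surface satisfying \eqref{eq:spectral}, and let $K=R_g/2$.

\begin{lemma}\label{lem:weight}
There is $\phi\in C^\infty(Y)$ such that
\begin{equation}\label{eq:weight}
 K+\Delta_g\phi\ge\frac2\gamma|d\phi|_g^2+\frac\sigma2 .
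\end{equation}
Conversely, the existence of such a function implies \eqref{eq:spectral}. If $\sigma>0$, then $Y$ is a sphere.
\end{lemma}

\begin{proof}
For $\psi=e^{-2\phi/\gamma}$ we have
\[
 \frac{-\gamma\Delta_g\psi+R_g\psi}{\psi}=2K+2\Delta_g\phi-\frac4\gamma|d\phi|_g^2 .
\]
Taking $\psi$ to be a positive first eigenfunction gives \eqref{eq:weight}. Conversely, \eqref{eq:weight} provides a positive supersolution, and pairing it with a positive first eigenfunction shows that the first eigenvalue is at least $\sigma$. The integral of the left side of \eqref{eq:weight} is $2\pi\chi(Y)$, which proves the last assertion.
\end{proof}

From now on $Y$ is a sphere. Set $\nu=(K+\Delta_g\phi)\,dV_g$. By \eqref{eq:weight} and the Gauss--Bonnet theorem,
\begin{equation}\label{eq:mass}
 \nu\ge0,\qquad \nu(Y)=4\pi,\qquad \int_Y|d\phi|_g^2\,dV_g\le2\pi\gamma .
\end{equation}
Let $\cZ=\R\times(\R/2\pi\Z)$ be the flat cylinder with coordinate $\zeta=y+i\theta$. We write $|\zeta-\xi|$ for its distance function.

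\begin{lemma}\label{lem:poles}
Put $r_0=1/20$. There are distinct points $p,q\in Y$ and a conformal identification of $Y\setminus\{p,q\}$ with $\cZ$ under which every open disc of radius $r_0$ in $\cZ$ has $\nu$-measure at most $3\pi/2$.
\end{lemma}

\begin{proof}
By uniformization and Hersch's balancing lemma \cite{Hersch}, we may identify $Y$ conformally with $\mathbb S^2\subset\R^3$ so that $\int x\,d\nu=0$. Let $d$ be the round distance. If a cap with center $e$ and radius $\rho$ has measure $m$, then
\[
 0=\int x\cdot e\,d\nu\ge m\cos\rho-(4\pi-m).
\]
Hence a cap of measure at least $3\pi$ has $\cos\rho\le1/3$, and so $\rho>1$.

Call a closed cap \emph{heavy} if its measure is at least $3\pi/2$. Since $\nu$ has a smooth density, there is a heavy cap $D_1$ of least radius $\rho_1>0$. Let $p$ be its center. If no heavy cap has interior disjoint from that of $D_1$, set $q=-p$. Otherwise let $D_2$ be such a cap of least radius $\rho_2$, and let $q$ be its center. In the second case $d(p,q)\ge\rho_1+\rho_2$, so the cap of radius $2d(p,q)$ about $p$ contains $D_1\cup D_2$ and has measure at least $3\pi$. In both cases,
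\begin{equation}\label{eq:pq}
 d(p,q)\ge\tfrac12 .
\end{equation}

Put $\delta(x)=\min\{d(x,p),d(x,q)\}$. We claim that a heavy cap $D$ with center $x$ and radius $\rho$ satisfies $\delta(x)\le2\rho$. If $D$ meets $D_1$, then $d(x,p)\le\rho+\rho_1\le2\rho$. If it does not, then $D_2$ is defined and $\rho\ge\rho_2$. Three heavy caps with disjoint interiors would have total measure at least $9\pi/2$, so $D$ meets $D_2$. Thus $d(x,q)\le2\rho$, and the claim follows. In particular, for $x\ne p,q$ the cap $B_x$ of radius $\delta(x)/3$ about $x$ is not heavy.

The flat cylinder metric on $\mathbb S^2\setminus\{p,q\}$ is obtained from the round metric by multiplying lengths by
\[
 \frac{\|p-q\|}{\|x-p\|\,\|x-q\|}\ge\frac1{5\delta(x)} .
\]
Here $\|\cdot\|$ is the Euclidean norm of $\R^3$, and we used \eqref{eq:pq}. On $B_x$ we have $\delta\le4\delta(x)/3$. A path from $x$ that leaves $B_x$ therefore has cylinder length at least $1/20$. Hence the disc of radius $r_0$ about $x$ in $\cZ$ is contained in $B_x$.
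\end{proof}

\section{Circle averages and a length estimate}\label{sec:average}

In the coordinates of Lemma \ref{lem:poles}, write
\[
 g=e^{2u}|d\zeta|^2,\qquad v=u-\phi .
\]
We use $\Delta$ and $\nabla$ for the flat operators, and identify a measure on $\cZ$ with its density. Then
\begin{equation}\label{eq:flat}
 -\Delta v=\nu\ge\frac2\gamma|\nabla\phi|^2+\frac\sigma2e^{2u}.
\end{equation}
At either end, $u+|y|$ and $\phi$ are smooth functions of the local coordinate $e^{\pm\zeta}$ at the pole. They converge to constants, and their derivatives decay exponentially.

A bar denotes the average over $\theta$. Define
\[
 \ell(y)=e^{\bar u(y)},\qquad \bar g=\ell^2|d\zeta|^2,\qquad
 s(y)=\int_{-\infty}^y\ell,\qquad D=\int_{-\infty}^{\infty}\ell .
\]
The rotational average of a smooth function on a disc is smooth. Hence $\bar g$ and $\bar\phi$ extend smoothly to $Y$. We have $\bar g=ds^2+\ell^2d\theta^2$ and $D=d_{\bar g}(p,q)$.

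\begin{lemma}\label{lem:average}
The metric $\bar g$ satisfies $-\gamma\Delta_{\bar g}+R_{\bar g}\ge\sigma$. Moreover,
\begin{equation}\label{eq:slow}
 |\bar u(y)-\bar u(y')|\le1+\sqrt\gamma\qquad\text{whenever }|y-y'|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Average \eqref{eq:flat} over $\theta$. Since $\sigma\ge0$, Jensen's inequality gives
\begin{equation}\label{eq:averaged}
 -\bar v''\ge\frac2\gamma\bar\phi'^{\,2}+\frac\sigma2\ell^2 .
\end{equation}
This is \eqref{eq:weight} for the pair $(\bar g,\bar\phi)$, so the first assertion follows from Lemma \ref{lem:weight}.

The function $\bar v$ is concave, and its limiting slopes are $1$ and $-1$. Thus $|\bar v'|\le1$. By \eqref{eq:mass} and the conformal invariance of the Dirichlet integral, $\int_\R\bar\phi'^{\,2}\,dy\le\gamma$. Since $\bar u=\bar v+\bar\phi$, the Cauchy--Schwarz inequality gives \eqref{eq:slow}.
\end{proof}

\begin{lemma}\label{lem:length}
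If $\sigma>0$ and $\gamma<8$, then $D\le4\pi/\sqrt{(8-\gamma)\sigma}$.
\end{lemma}

\begin{proof}
Set $H=\bar v'/\ell$. By \eqref{eq:averaged},
\[
 \ell^2\frac{dH}{ds}=\bar v''-\bar v'(\bar v'+\bar\phi')
 \le-\frac\sigma2\ell^2-\bar v'^{\,2}-\bar v'\bar\phi'-\frac2\gamma\bar\phi'^{\,2}.
\]
Completing the square in $\bar\phi'$, we obtain
\[
 \frac{dH}{ds}\le-A-BH^2,\qquad A=\frac\sigma2,\qquad B=1-\frac\gamma8 .
\]
The function $\arctan(\sqrt{B/A}\,H)$ thus has derivative at most $-\sqrt{AB}$ on $(0,D)$. It follows that $D\le\pi/\sqrt{AB}$.
\end{proof}

\begin{lemma}\label{lem:round}
There is a homeomorphism $\mathbb S^2\to(Y,\bar g)$ with Lipschitz constant at most $C_\gamma D$.
\end{lemma}

\begin{proof}
By \eqref{eq:slow}, $\ell(y)\le C_\gamma\int_{y-1}^y\ell\le C_\gamma s(y)$. In the same way, $\ell\le C_\gamma(D-s)$. With $\vartheta=\pi s/D\in(0,\pi)$, this gives $\ell\le C_\gamma D\sin\vartheta$. Consequently
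\[
 \bar g\le C_\gamma D^2\bigl(d\vartheta^2+\sin^2\vartheta\,d\theta^2\bigr).
\]
Regarding $(\vartheta,\theta)$ as polar coordinates on $\mathbb S^2$ defines the required map.
\end{proof}

\section{A logarithmic potential for the conformal factor}\label{sec:potential}

For a finite signed measure $\lambda$ on $\cZ$ with bounded density, define the continuous function
\[
 U_\lambda=\kappa*\lambda,\qquad \kappa(\zeta)=\frac1{2\pi}\max\Bigl\{0,\log\frac1{|\zeta|}\Bigr\}.
\]
We treat the two terms of $u-\bar u=(v-\bar v)+(\phi-\bar\phi)$ separately.

\begin{lemma}\label{lem:curvature}
On $\cZ$ we have $|v-\bar v-U_\nu|\le C$.
\end{lemma}

\begin{proof}
Consider the integrable kernel
\[
 \Gamma(y,\theta)=-\frac1{2\pi}\log\bigl|1-e^{-|y|+i\theta}\bigr|
 =\frac1{2\pi}\sum_{k\ge1}\frac{e^{-k|y|}\cos k\theta}{k}.
\]
Its Fourier series shows that $-\Delta(\Gamma*\nu)=\nu-\bar\nu$. Hence $v-\bar v-\Gamma*\nu$ is a bounded harmonic function on $\cZ$ with zero circle averages, and it vanishes. The difference $\Gamma-\kappa$ is bounded and $\nu(\cZ)=4\pi$, which proves the lemma.
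\end{proof}

The next lemma is a version for the cylinder of the decomposition in \cite{BHS}.

\begin{lemma}\label{lem:energy}
There is a signed measure $\mu$ on $\cZ$ with smooth bounded density such that
\[
 |\mu|(\cZ)\le\frac\pi4,\qquad |\phi-\bar\phi-U_\mu|\le C_\gamma .
\]
\end{lemma}

\begin{proof}
Put $w=\phi-\bar\phi$. The Poincar\'e inequality on the circles and \eqref{eq:mass} give
\[
 \|w\|_{H^1}^2=\int_\cZ\bigl(|\nabla w|^2+w^2\bigr)\le4\pi\gamma .
\]
The function $(1-\Delta)w$ is bounded. Set $t=4\gamma$, and choose a smooth, odd, nondecreasing, globally Lipschitz function $b:\R\to\R$ with
\[
 b=0\ \text{ on }[-t,t],\qquad b(2t)\ge\sup_\cZ|(1-\Delta)w| .
\]
Let $B$ be the primitive of $b$ with $B(0)=0$. The functional
\[
 z\longmapsto\frac12\|z\|_{H^1}^2+\int_\cZ B(w-z)
\]
is continuous, convex and coercive on $H^1(\cZ)$. Its minimizer $z$ solves
\begin{equation}\label{eq:penalized}
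 (1-\Delta)z=\mu,\qquad \mu:=b(w-z),
\end{equation}
and is smooth by elliptic regularity.

The difference $f=w-z$ satisfies $(1-\Delta)f+b(f)=(1-\Delta)w$. Testing this equation with $(f-2t)_+$ gives
\[
 \int_\cZ|\nabla(f-2t)_+|^2+\int_\cZ\bigl(f+b(f)-(1-\Delta)w\bigr)(f-2t)_+=0 .
\]
The expression in the large parentheses is positive where $f>2t$. Therefore $f\le2t$, and by symmetry $|f|\le2t$. In particular, $\mu$ is bounded.

By the choice of $b$, we have $t|\mu|\le f\mu$. Testing \eqref{eq:penalized} with $f$ now yields
\[
 t\,|\mu|(\cZ)\le\langle z,w-z\rangle_{H^1}\le\tfrac14\|w\|_{H^1}^2\le\pi\gamma .
\]
Thus $|\mu|(\cZ)\le\pi/4$.

Finally, $z=\mathcal G*\mu$, where $\mathcal G$ is the Green function of $1-\Delta$ on $\cZ$. It decays at infinity and has the same logarithmic singularity as $\kappa$, so $\mathcal G-\kappa$ is bounded. Hence $|z-U_\mu|\le C$ and $|w-U_\mu|\le2t+C$.
\end{proof}

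Taking $\lambda=\nu+\mu$ and using Lemmas \ref{lem:poles}, \ref{lem:curvature} and \ref{lem:energy}, we obtain the following.

\begin{corollary}\label{cor:potential}
There is a signed measure $\lambda$ on $\cZ$ with smooth bounded density such that $|u-\bar u-U_\lambda|\le C_\gamma$ and
\begin{equation}\label{eq:local-mass}
 |\lambda|(\cZ)\le5\pi,\qquad
 |\lambda|\bigl(B(\zeta,r_0)\bigr)\le\frac{7\pi}4\quad\text{for all }\zeta\in\cZ .
\end{equation}
\end{corollary}

\section{Bi-Lipschitz maps of the cylinder}\label{sec:straight}

We use two known results. The first is the smooth case of the main theorem of \cite{BL}. The second is due to Tukia \cite{Tukia}; an explicit constant is given in \cite{DP}.

\begin{theorem}[Bonk--Lang]\label{thm:BL}
Consider a complete smooth metric on $\R^2$ whose Gauss curvature satisfies $\int K^+\,dV\le A_+<2\pi$ and $\int K^-\,dV\le A_-<\infty$. This surface is bi-Lipschitz homeomorphic to the Euclidean plane, with a constant depending only on $A_+$ and $A_-$.
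\end{theorem}

\begin{theorem}[Tukia]\label{thm:Tukia}
Let $Q$ be a closed Euclidean square. Every $L$-bi-Lipschitz embedding $\partial Q\to\R^2$ extends to an $L'$-bi-Lipschitz embedding $Q\to\R^2$, where $L'$ depends only on $L$.
\end{theorem}

To combine them, we need to know that the boundary of a square remains a chord-arc curve in the metric defined by a logarithmic potential. Let $\lambda_0$ be a signed measure on $\C$ with smooth compactly supported density and $|\lambda_0|(\C)\le7\pi/4$. Set
\begin{equation}\label{eq:P}
 P(z)=\frac1{2\pi}\int\log\frac1{|z-\xi|}\,d\lambda_0(\xi),\qquad g_0=e^{2P}|dz|^2 .
\end{equation}

\begin{lemma}\label{lem:chord}
Let $x,x'$ be distinct points on the boundary of a square $Q\subset\C$. Let $J$ be a shortest arc of $\partial Q$ joining them. Put
\[
 r=|x-x'|,\qquad m=\frac1{2\pi}\int\log\frac1{r+|x-\xi|}\,d\lambda_0(\xi).
\]
Then
\[
 c\,re^{m}\le d_{g_0}(x,x')\le\operatorname{length}_{g_0}(J)\le C\,re^{m}.
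\]
\end{lemma}

\begin{proof}
We may assume that $\lambda_0\ne0$. If $|z-x|\le2r$, then
\[
 \frac12\le\frac{r+|x-\xi|}{|z-\xi|}\le1+\frac{3r}{|z-\xi|},
\]
and therefore
\begin{equation}\label{eq:Pm}
 |P(z)-m|\le\frac1{2\pi}\int\log\Bigl(2+\frac{3r}{|z-\xi|}\Bigr)\,d|\lambda_0|(\xi).
\end{equation}

The arc $J$ consists of at most three segments, of total Euclidean length at most $2r$. Since $|\lambda_0|(\C)/2\pi\le7/8$, Jensen's inequality and \eqref{eq:Pm} give, for $z\in J$,
\[
 e^{P(z)-m}\le\frac1{|\lambda_0|(\C)}\int\Bigl(2+\frac{3r}{|z-\xi|}\Bigr)^{7/8}d|\lambda_0|(\xi).
\]
For every $\xi$, the integral of $(2+3r/|z-\xi|)^{7/8}$ over a segment of length at most $2r$ is at most
\[
 2\int_0^r(2+3r/\tau)^{7/8}\,d\tau=Cr .
\]
This proves the upper bound.

For the lower bound, note that a path from $x$ to $x'$ crosses each circle $|z-x|=\rho$ with $0<\rho<r$. On this circle $|z-\xi|\ge\bigl|\rho-|x-\xi|\bigr|$. Hence \eqref{eq:Pm} gives $P\ge m-E(\rho)$ there, where
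\[
 E(\rho)=\frac1{2\pi}\int\log\biggl(2+\frac{3r}{\bigl|\rho-|x-\xi|\bigr|}\biggr)\,d|\lambda_0|(\xi).
\]
By Fubini's theorem, $\int_0^rE\,d\rho\le Cr$. Using Jensen's inequality again, we find that the $g_0$-length of the path is at least
\[
 \int_0^re^{m-E(\rho)}\,d\rho\ge e^{-C}re^m. \qedhere
\]
\end{proof}

Divide $\cZ$ into closed coordinate squares of side $a=2\pi/2000$. Note that $a<r_0/10$.

\begin{proposition}\label{prop:straight}
Let $\lambda$ be a signed measure on $\cZ$ with smooth bounded density satisfying \eqref{eq:local-mass}, and put $g_\lambda=e^{2U_\lambda}|d\zeta|^2$. There is a homeomorphism $\Psi:\cZ\to\cZ$ that maps each square of the grid onto itself and satisfies
\begin{equation}\label{eq:straight}
 C^{-1}\operatorname{length}(\beta)\le\operatorname{length}_{g_\lambda}(\Psi\circ\beta)\le C\operatorname{length}(\beta)
\end{equation}
for every path $\beta$ contained in one square.
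\end{proposition}

\begin{proof}
Fix a square $Q$, and identify the disc of radius $r_0$ about its center with a disc in $\C$. Let $0\le\chi\le1$ be a smooth cutoff function that is compactly supported in this disc and equals one on the concentric disc of radius $r_0/2$. Apply \eqref{eq:P} with $\lambda_0=\chi\lambda$, and denote the resulting function and metric by $P_Q$ and $g_Q$. Points where $\chi\ne1$ have distance at least $r_0/4$ from $Q$. Hence \eqref{eq:local-mass} gives
\begin{equation}\label{eq:compare}
 |P_Q-U_\lambda|\le C\qquad\text{on }Q .
\end{equation}

The curvature measure of $g_Q$ is $\chi\lambda$, which has total variation at most $7\pi/4$. The metric is complete, because $e^{P_Q}$ is bounded below by a positive multiple of $|z|^{-7/8}$ near infinity. Theorem \ref{thm:BL} provides a $C$-bi-Lipschitz homeomorphism
\[
 \Phi_Q:(\C,g_Q)\longrightarrow\R^2 .
\]

We first define $\Psi$ on the edges. Apply Lemma \ref{lem:chord} to the endpoints of an edge of $Q$. In that case $a\le r+|x-\xi|\le1$ on the support of $\chi\lambda$, so $|m|\le C$. By \eqref{eq:compare}, the $g_\lambda$-length of every edge lies between $C^{-1}$ and $C$. On each edge, let $\Psi$ be the self-homeomorphism that fixes the endpoints and has constant $g_\lambda$-speed. This definition does not depend on the choice of an adjacent square.

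We claim that $\Psi:\partial Q\to(\C,g_Q)$ is $C$-bi-Lipschitz, where $\partial Q$ carries the Euclidean distance. Its $g_Q$-speed lies between $C^{-1}$ and $C$, which gives the upper bound. For the lower bound, take $z,z'\in\partial Q$, and let $J$ be a shortest arc of $\partial Q$ between $\Psi(z)$ and $\Psi(z')$. The arc $\Psi^{-1}(J)$ joins $z$ to $z'$. Thus Lemma \ref{lem:chord} gives
\[
 |z-z'|\le C\operatorname{length}_{g_Q}(J)\le C\,d_{g_Q}\bigl(\Psi(z),\Psi(z')\bigr).
\]

By Theorem \ref{thm:Tukia}, $\Phi_Q\circ\Psi|_{\partial Q}$ extends to a $C$-bi-Lipschitz embedding $\Theta_Q:Q\to\R^2$. Its image is the closed Jordan domain bounded by $\Phi_Q(\partial Q)$, which is $\Phi_Q(Q)$. Define $\Psi=\Phi_Q^{-1}\circ\Theta_Q$ on $Q$. These homeomorphisms of the squares agree on common edges. Each is $C$-bi-Lipschitz into $(\C,g_Q)$, so \eqref{eq:straight} follows from \eqref{eq:compare}.
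\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:symm}]
Let $\bar g$ be the metric of Section \ref{sec:average}. It is smooth and rotationally symmetric, and it satisfies the required spectral bound by Lemma \ref{lem:average}.

Take $\lambda$ from Corollary \ref{cor:potential} and $\Psi$ from Proposition \ref{prop:straight}. Then
\[
 C_\gamma^{-1}\ell^2g_\lambda\le g\le C_\gamma\ell^2g_\lambda,\qquad \bar g=\ell^2|d\zeta|^2 .
\]
By \eqref{eq:slow}, $\ell$ varies by a factor of at most $C_\gamma$ on each square. It follows from \eqref{eq:straight} that $\Psi:(\cZ,\bar g)\to(\cZ,g)$ and its inverse increase the length of a path within one square by a factor of at most $C_\gamma$.

For either metric, the distance in $Y$ between two points of $\cZ$ is the infimum of the lengths of paths in $\cZ$ made of finitely many pieces, each lying in one square. Hence $\Psi$ is $C_\gamma$-bi-Lipschitz. It extends to the completions, and this proves (1).

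For (2), let $F$ be the composition of the map in Lemma \ref{lem:round} with $\Psi$. Then $\Lip(F)\le C_\gamma D$. By (1),
\[
 D=d_{\bar g}(p,q)\le C_\gamma\diam(S^2,g).
\]
When $\sigma>0$ and $\gamma<8$, Lemma \ref{lem:length} gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every class of degree two is represented by a smooth map from a closed oriented surface. Enlarging the metric of this surface by constant factors shows that $\Scp(h)\ge0$. An $L$-Lipschitz map from $\mathbb S^2$ is a $1$-Lipschitz map from the round sphere of radius $L$, whose scalar curvature is $2/L^2$. This proves the first inequality in \eqref{eq:main}. The second holds because $R\ge\sigma$ implies \eqref{eq:spectral}.

For the third, suppose that $h=f_*[Y]$, where $f$ is $1$-Lipschitz and $-4\Delta+R\ge\sigma>0$ on $Y$. By Lemma \ref{lem:weight}, each component $Y_i$ of $Y$ is a sphere. Theorem \ref{thm:symm} with $\gamma=4$ gives homeomorphisms $F_i:\mathbb S^2\to Y_i$ with $\Lip(F_i)\le C/\sqrt\sigma$. After composing with a reflection if necessary, each $F_i$ has degree one. Then
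\[
 h=\sum_i(f\circ F_i)_*[\mathbb S^2],
\]
so $\cL(h)\le C/\sqrt\sigma$. Taking the supremum over $\sigma$ completes the proof.
\end{proof}

We record the consequence for minimal surfaces.

\begin{corollary}
Let $\Sigma$ be an immersed stable minimal two-sphere in a Riemannian three-manifold with scalar curvature at least $\sigma\ge0$. With its induced metric, $\Sigma$ is $C$-bi-Lipschitz to a rotationally symmetric sphere. If $\sigma>0$, it is also the image of $\mathbb S^2$ under a homeomorphism with Lipschitz constant at most $C/\sqrt\sigma$.
\end{corollary}

\begin{proof}
The normal bundle of $\Sigma$ is trivial. The stability inequality and the Gauss equation give $-2\Delta_\Sigma+R_\Sigma\ge\sigma$. Apply Theorem \ref{thm:symm} with $\gamma=2$.
\end{proof}

\section{Failure of additivity}\label{sec:product}

We construct a four-manifold with $R\ge2$ in which every sphere of moderate Lipschitz constant is rationally null-homologous. By Theorem \ref{thm:main}, its nonzero rational classes of degree two have small $\Scs$. The diagonal and the graph of a reflection then supply a positively curved representative of a product class.

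We need the neck construction of Gromov and Lawson \cite{GL80} at an isolated quotient singularity. We include a proof, whose first step is the cutoff argument of Kobayashi \cite{Kobayashi}.

\begin{lemma}\label{lem:neck}
Let $g$ be a smooth metric with $R_g\ge12$ on a four-dimensional ball. Suppose that $g$ is invariant under a finite group fixing the center $o$. Then $g$ can be changed in an arbitrarily small punctured neighborhood of $o$ to an invariant metric with $R\ge2$ whose end at $o$ is the product of a half-line and a round three-sphere.
\end{lemma}

\begin{proof}
In normal coordinates at $o$ the group acts orthogonally. Let $g_1$ be the metric of constant curvature one in these coordinates, so that $g_1-g=O(r^2)$. Given $\rho,\varepsilon>0$, choose a cutoff $0\le\chi(r)\le1$ that equals one near $0$, is supported in $r<\rho$, and satisfies $r|\chi'|+r^2|\chi''|\le\varepsilon$. The metric $g+\chi(g_1-g)$ has scalar curvature
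\[
 (1-\chi)R_g+12\chi+O(\varepsilon+\rho^2).
\]
We may therefore assume that $R\ge11$ and that the metric equals $g_1$ near $o$.

There it has the form $f(t)^2(dt^2+g_{S^3})$ with $f=1/\cosh t$ and $t$ large. The scalar curvature of a metric of this form is $6f^{-3}(f-f'')$. From a large time $t_0$ on, continue $f$ in a $C^1$ manner as a solution of $f''=f-f^3$. Along this solution
\[
 f'^2-f^2+\tfrac12f^4=-\tfrac12f(t_0)^4<0,
\]
so $f$ reaches a positive minimum in finite time. Keep $f$ constant afterwards. The resulting function is $C^1$ and piecewise smooth, and it satisfies $f''\le f-f^3$. This means $R\ge6$. Smoothing $f$ near the two break points preserves $R\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Choose $L$ with $C_0/L^2\le\varepsilon$, and let $k$ be a large integer. Let the circle $\R/2\pi\Z$ act on the unit sphere $S^5\subset\C^3$ with the pairwise coprime weights $2k-1$, $2k$, $2k+1$. The quotient $O$ is a weighted projective plane. It has three isolated cyclic quotient singularities and the rational cohomology of $\C P^2$. By O'Neill's formula its sectional curvature is at least one, so $R\ge12$. The action is free over the smooth part $O^\circ$, and $O^\circ$ is spin because the sum of the weights is even.

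Let $\xi$ be the generator of the action, and let $\eta=\xi^\flat/|\xi|^2$ be the connection form. The form $d\eta$ descends to a closed form $\omega$ on $O$, and $\omega/2\pi$ has integer periods on $O^\circ$. As $k\to\infty$, the form $2k\eta$ converges smoothly to the standard contact form of $S^5$. For large $k$ we thus have
\begin{equation}\label{eq:omega}
 |\omega|\le\frac Ck,\qquad \int_O\omega\wedge\omega\ne0 .
\end{equation}

In a uniformizing normal chart of sufficiently small radius $\rho$ at a singular point, the radial primitive $\beta$ of $\omega$ is invariant and satisfies $|\beta|\le C\rho/k$. Subtract $d(\chi\beta)$ from $\omega$, where $\chi$ is a radial cutoff equal to one near the center and $|d\chi|\le C/\rho$. Doing so at each singular point preserves \eqref{eq:omega} and the periods on $O^\circ$. We may therefore assume that $\omega$ vanishes near the singular points.

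Apply Lemma \ref{lem:neck} inside these neighborhoods. Then $O^\circ$ has three cylindrical ends over round lens spaces. Cut off the ends and take the double. We obtain a closed spin manifold $X$ with $R\ge2$, made of two bodies joined by three cylinders. We choose the cylinders longer than $\pi L$. Let $\tau:X\to X$ be the reflection exchanging the two halves; it is an orientation-reversing isometry.

Extend $\omega$ from the first body by zero. Set $\alpha=[\omega/2\pi]$ and $\alpha'=\tau^*\alpha$. Lens spaces are rational homology spheres, so the Mayer--Vietoris sequence shows that $\alpha,\alpha'$ form a basis of $H^2(X;\Q)$. Together with Poincar\'e duality, it also shows that $H_3(X;\Q)$ is spanned by the cross-sections of the cylinders. By \eqref{eq:omega},
\begin{equation}\label{eq:cup}
 \langle\alpha^2,[X]\rangle=-\langle\alpha'^2,[X]\rangle=:c_k\ne0,\qquad \alpha\smile\alpha'=0 .
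\end{equation}

Let $f:\mathbb S^2\to X$ be $L$-Lipschitz. Its image has diameter at most $\pi L$, so it misses one of the two bodies. By symmetry, suppose that it misses the second. Then $\alpha'$ vanishes on $f_*[\mathbb S^2]$. Since the image lies in a copy of $O^\circ$, the value of $\alpha$ on this class is an integer. By \eqref{eq:omega}, its absolute value is at most $CL^2/k$. For large $k$ it is therefore zero, and $f_*[\mathbb S^2]=0$ in $H_2(X;\Q)$. Hence $\cL(h)\ge L$ for every integral class $h$ that is nonzero in $H_2(X;\Q)$. Theorem \ref{thm:main} gives
\begin{equation}\label{eq:small}
 \Scs(h)\le\varepsilon\qquad\text{for every such }h .
\end{equation}

Let $\mathcal P\subset H_4(X\times X;\Z)$ consist of the classes represented by $1$-Lipschitz maps from closed spin manifolds with $R\ge1$. Disjoint unions and changes of orientation show that $\mathcal P$ is a subgroup. It contains the classes of $X\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times X$. It also contains the products, in either order, of a cross-section with a smooth loop. Its rational span therefore contains every K\"unneth summand of $H_4(X\times X;\Q)$ other than $H_2\otimes H_2$.

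The maps $x\mapsto(x,x)$ and $x\mapsto(x,\tau(x))$ become isometric embeddings when the metric tensor of the domain is multiplied by two. Their classes belong to $\mathcal P$, since $R\ge2$ on $X$. Let $e,e'$ be the basis dual to $\alpha,\alpha'$. By \eqref{eq:cup}, the $H_2\otimes H_2$ components of these two classes are
\[
 c_k(e\otimes e-e'\otimes e')\qquad\text{and}\qquad c_k(e\otimes e'-e'\otimes e).
\]
Their sum is $c_k(e-e')\otimes(e+e')$, so this tensor lies in the rational span of $\mathcal P$.

Choose integral classes $h_1,h_2$ whose rational images are nonzero multiples of $e-e'$ and $e+e'$, respectively. After replacing $h_1$ by a nonzero multiple, to clear denominators and torsion, we have $h_1\times h_2\in\mathcal P$. Thus $\Scp(h_1\times h_2)\ge1$, with a spin representative. Together with \eqref{eq:small}, this proves the theorem.
\end{proof}

\end{document}
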